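\documentclass[reqno]{amsart}
\usepackage{amssymb,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\clasp}{%
 \draw (0,1)--(.6,1) to[out=0,in=-90] (1.3,1.5);
 \draw (2,2)--(1.4,2) to[out=180,in=90] (.7,1.5);
 \draw[over] (1.3,1.5) to[out=90,in=0] (.6,2)--(0,2);
 \draw[over] (.7,1.5) to[out=-90,in=180] (1.4,1)--(2,1);}

\begin{document}

\title{Exotic structures by untwisting a cable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We give a short combinatorial proof of two theorems of Akbulut: the
boundary involution of the Mazur manifold does not extend smoothly
\cite{A1}, and a certain pair of knot traces is exotic \cite{A2}. They are
Theorems 3.1 and 3.2 of Akbulut and Matveyev \cite{AM}, and they keep these
numbers below. The smooth obstruction uses only the following basic
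properties of Bar-Natan's deformation $C(L)$ of the Khovanov complex over
$\mathbb F_2$. We recall this complex and its filtration $F^j$ in Section 2.

\begin{thm}[\cite{BN}, \cite{Tu}, after \cite{L}, \cite{Ra}]\label{basic}
Let $L$ and $L'$ be oriented links.
\begin{itemize}
\item[(i)] The homology of $C(L)$ has a basis of homogeneous classes $x_o$,
one for each orientation $o$ of the underlying link. If $o$ is the given
orientation or its reverse, then $x_o$ has homological degree $0$.
\item[(ii)] An isotopy from $L$ to $L'$ induces a filtered chain homotopy
equivalence, which matches the classes $x_o$.
\item[(iii)] A movie of an oriented cobordism $\Sigma$ from $L$ to $L'$,
without closed components, induces a chain map that preserves homological
degree and takes $F^j$ into $F^{j+\chi(\Sigma)}$. On homology it sends $x_o$
to $\sum_O x_{O|L'}$, where $O$ runs over the orientations of $\Sigma$ that
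induce $o$. A single saddle induces the usual edge map of the cube of
smoothings.
\end{itemize}
\end{thm}

For these statements in the form used here, see \cite[\S2]{LS},
\cite[Prop.~2.13]{Sa1} and \cite[Prop.~3.4]{Sa2}; the units that appear
there equal $1$ over $\mathbb F_2$. The homeomorphisms come, as usual, from
Freedman's work.

\begin{thm}[\cite{F}, \cite{Bo}]\label{top}
Let $M$ and $M'$ be compact, oriented, simply connected smooth
$4$-manifolds with isomorphic intersection forms, whose boundaries are
integral homology spheres. Then every orientation preserving diffeomorphism
$\partial M\to\partial M'$ extends to a homeomorphism $M\to M'$.
\end{thm}

Akbulut's proofs used Donaldson invariants. Those of \cite{AM} rest on
Eliashberg's construction of Stein domains, their embedding in K\"ahler
surfaces, and Seiberg--Witten theory. Ren and Willis \cite{RW} removed the
analysis from Theorem 3.2 by means of skein lasagna modules, and the genus
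inequality we use (Corollary \ref{genus}) is due to them. Nahm distinguished
other exotic pairs by Khovanov cobordism maps \cite{N1}, and then gave the
shortest combinatorial proof of Theorem 3.2 that we know \cite{N2}.

As in \cite{RW} and \cite{N2}, we turn a surface in a knot trace into a
cobordism from a cable link, and study the cable in its extreme homological
degree. Both papers do this by Sto\v si\'c's method \cite{St}, resolving the
twists of the cable one crossing at a time. In \cite{N2} this takes an
induction on four parameters, an identification of the partly twisted links
that arise (from \cite{Ta}), a degree estimate for each exact triangle, and
a dimension count comparing Khovanov and Lee homology.

Our argument needs none of these steps. We cancel all the twists by
inserting one positive braid, and then smooth all the crossings of that
braid at once. One smoothing is the original cable. Each of the others is a
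crossingless curve system on an annulus, and so is a smaller cable together
with trivial circles. A single induction on the number of strands finishes
the proof. (Sorting the smoothings of a braid by their through strands is
familiar from Rozansky's work \cite{Ro}.)

\section{Definitions}

Let $V=\mathbb F_2[X]/(X^2+X)$, with idempotents $a=X$ and $b=1+X$. It is a
Frobenius algebra with coproduct $a\mapsto a\otimes a$,
$b\mapsto b\otimes b$ and counit $a,b\mapsto1$. Let $D$ be an oriented link
diagram with $n_+$ positive and $n_-$ negative crossings. Applying $V$ to
its cube of smoothings gives the complex $C(D)$. A generator is a smoothing
$u$ with each circle labelled $1$ or $X$. Its homological and quantum
degrees are
$$h=|u|-n_-,\qquad q=\#\{1\}-\#\{X\}+|u|+n_+-2n_-,$$
where $|u|$ counts $1$-smoothings, and the $0$-smoothing of a positive
crossing is its oriented smoothing. Thus the orientation affects $C(D)$ only
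through an overall shift of degrees. The subcomplex $F^j$ is spanned by the
generators with $q\ge j$. The class $x_o$ is represented by the Seifert
circles of $o$, each labelled $a$ or $b$ by Lee's rule. Reversing $o$
exchanges $a$ and $b$.

We will work with
$$H^h_j(L)=H^h\big(C(L)/F^j\big),\qquad
y(L)=\sum_{h(x_o)=0}x_o\ \in H^0(C(L)).$$
Both are isotopy invariants by Theorem \ref{basic}(ii). A class has
\emph{level at least $j$} if it is represented by a cycle in $F^j$, or
equivalently if its image in $H^*_j(L)$ is zero. Adding a split trivial
circle $U$ tensors the complex with $V$, and $a+b=1$, so
\begin{equation}\label{circle}
H^h_j(L\sqcup U)=H^h_{j-1}(L)\oplus H^h_{j+1}(L),\qquad
y(L\sqcup U)=y(L)\otimes 1.
\end{equation}

Now fix an integer $r<0$ and a knot $K$ with a diagram $P$ all of whose
crossings are positive. If $P$ has $w$ crossings and $m$ Seifert circles,
put $2g=w-m+1$. Let $N\subset S^3$ be the annulus with core $K$ and framing
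$r$. For odd $n$, let $L_n\subset N$ consist of $n$ parallel copies of $K$,
oriented alternately, with the outer ones oriented like $K$.

\begin{prop}\label{cable}
Let $L$ be the split union of $L_n$ with any number of trivial circles, and
let $|L|$ be its number of components. Then
\begin{itemize}
\item[(1)] $H^h_j(L)=0$ for all $h<0$ and all $j$;
\item[(2)] $y(L)$ has level at least $|L|+2g$.
\end{itemize}
\end{prop}

\begin{proof}
We use induction on $n$. By \eqref{circle}, at each stage it is enough to
treat $L=L_n$.

For $n=1$, the complex $C(P)$ is zero in negative degrees, which gives (1).
The class $y(K)$ is the sum of two tensor products of $a$'s and $b$'s on the
Seifert circles. Their lowest terms $X\otimes\dots\otimes X$, of quantum
degree $w-m$, cancel. All other terms have $q\ge w-m+2=1+2g$, which gives
(2).

Let $n=2k+1\ge3$. Draw $L_n$ as the diagram $D$ made of $n$ blackboard
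parallels of $P$ with $w-r$ left handed full twists inserted. Let $\beta$ be
the positive braid word inverse to these twists. For a tangle $T$ on $n$
strands, let $D(T)$ denote $D$ with $T$ inserted next to the twists.

\smallskip\noindent\emph{Untwisting.}
Orient all strands of $D(\beta)$ like $K$. The twists cancel and leave a
positive diagram, so $H^h_j(D(\beta))=0$ for $h<0$ and all $j$. The face of
the cube on which every crossing of $\beta$ is $0$-smoothed is the cube of
$D$. Let $E$ be $C(D(\beta))$, with its degrees shifted so that this face
has the degrees of the alternating orientation.

To pass from the alternating orientation of $D$ to the parallel one, we
reverse $k$ components. Before the reversal, their linking number with the
other $k+1$ components is $|r|k(k+1)$. So the reversal increases $n_-$ by
$2|r|k(k+1)$. Since $\beta$ adds no negative crossings, $E$ is
$C(D(\beta))$ shifted \emph{up} in homological degree by this positive
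number. Hence
\begin{equation}\label{vanish}
H^h(E/F^j)=0\qquad\text{for all $h\le0$ and all $j$.}
\end{equation}

\smallskip\noindent\emph{Smoothing.}
A smoothing $v$ of the crossings of $\beta$ turns it into a product $T_v$ of
$|v|$ cup-cap tangles $e_i$, where $e_i$ turns back strands $i$ and $i+1$.
Put $D_v=D(T_v)$. Each $e_i$ respects the alternating orientation, so $D_v$
is oriented, and has the same crossings as $D$ with the same signs.
Therefore $E$ is the sum of the $C(D_v)$, with $h$ and $q$ both raised by
$|v|$, and its differential is the sum of their differentials and the saddle
maps between them.

The link $D_v$ lies on $N$. Shade every second strip of $N\setminus L_n$, so
that $L_n$ is oriented as the frontier of the shaded region. Then $D_v$ is
oriented in the same way. Its essential circles therefore alternate in
orientation, and their number $d$ is odd. Its other circles bound discs in
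$N$. So $D_v$ is a diagram of $L_d$ together with split trivial circles. If
$v\ne0$, an arc across $N$ through the middle of a factor $e_i$ meets the
link only $n-2$ times. Thus $d<n$, and (1) and (2) hold for $D_v$ by
induction.

\smallskip\noindent\emph{Conclusion.}
Fix $j$, and let $S\subset E/F^j$ be the subcomplex where $|v|\ge2$. Filter
$S$ by $|v|$. By (1) for the $D_v$, the successive quotients have no
homology in degrees $h\le1$, so neither has $S$. With \eqref{vanish}, this
shows that $Z=(E/F^j)/S$ has no homology in degrees $h\le0$. But $Z$ is the
mapping cone of the saddle maps out of $D$, so there is an exact sequence
$$H^h(Z)\longrightarrow H^h_j(L_n)\overset{\phi}{\longrightarrow}
\bigoplus_{|v|=1}H^h_{j-1}(D_v).$$
Hence $\phi$ is injective for $h\le0$. For $h<0$ its target is zero, which
proves (1).

For (2), take $h=0$ and $j=n+2g$. When $|v|=1$, the saddle from $D$ to $D_v$
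merges two adjacent components. So $D_v$ has $n-1$ components, and each of
its orientations comes from exactly one orientation of $L_n$. By Theorem
\ref{basic}(iii), the saddle takes $\sum x_o$ to $\sum x_{o'}$, summed over
all orientations. Taking the parts of degree $0$, it takes $y(L_n)$ to
$y(D_v)$. By induction $y(D_v)$ has level at least $n-1+2g=j-1$. Thus $\phi$
kills the image of $y(L_n)$ in $H^0_j(L_n)$, and so that image is zero.
\end{proof}

Let $Q^r(K)$ be the $4$-ball with a $2$-handle attached along $K$ with
framing $r$.

\begin{cor}[\cite{RW}]\label{genus}
Let $K$, $g$ and $r<0$ be as above. If a smooth closed connected oriented
surface $\Sigma\subset Q^r(K)$ represents a generator of
$H_2(Q^r(K);\mathbb Z)$, then $\operatorname{genus}(\Sigma)\ge g$.
\end{cor}

\begin{proof}
Make $\Sigma$ transverse to the cocore of the $2$-handle. They meet in
$n=2k+1$ points, $k+1$ of one sign and $k$ of the other. By an isotopy, line
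these points up along a diameter of the cocore with alternating signs.
Deleting a thin neighborhood of the cocore leaves a $4$-ball, in which the
rest of $\Sigma$ is a connected surface bounded by $L_n$. Delete also a
small ball around a point of this surface, and read the resulting movie
inward. This is a connected cobordism from $L_n$ to the unknot $U$, of Euler
characteristic $1-n-2\operatorname{genus}(\Sigma)$.

The cobordism has exactly two orientations. They induce the given
orientation of $L_n$ and its reverse, and both of these occur in $y(L_n)$.
By Theorem \ref{basic}(iii), $y(L_n)$ is sent to $a+b=1\in V=C(U)$. By
Proposition \ref{cable}, this class has level at least
$$(n+2g)+\big(1-n-2\operatorname{genus}(\Sigma)\big)
=1+2g-2\operatorname{genus}(\Sigma).$$
Since $1\neq0$ and $F^2V=0$, this number is at most $1$.
\end{proof}

\section{Applications}

\subsection{}
Number three horizontal strands from the top, and let $\sigma_1,\sigma_2$ be
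the positive braid generators. Let $c$ be the clasp on strands $1$ and $2$
shown in Figure \ref{fig}. Let $B$ be the closure of $c\,\sigma_2$, and let
$A$ be an unknot encircling the three strands. Then $A\cup B$ is the Mazur
link, with linking number $\pm1$. Putting a dot on $A$ and attaching a
$0$-framed $2$-handle along $B$ gives the contractible manifold $W$ of
\cite{A1}. The rotation of $S^3$ that exchanges $A$ and $B$ induces an
involution $f$ of $\partial W$. It takes a meridian $\gamma$ of $B$ to a
meridian $\gamma'$ of $A$.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=.8,thick,
  over/.style={preaction={draw=white,line width=5pt}}]
 \clasp
 \draw (0,0)--(2,0) to[out=0,in=180] (3,1);
 \draw[over] (2,1) to[out=0,in=180] (3,0);
 \draw (2,2)--(3,2);
 \draw (4,2.6) arc (90:270:0.4 and 1.6);
 \foreach \y in {0,1,2} {\draw[over] (3,\y)--(5,\y);}
 \draw[over] (4,-.6) arc (-90:90:0.4 and 1.6);
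 \fill (4,2.6) circle (2.5pt);
 \draw[<-] (5,2)--(5.4,2);
 \draw[->] (5,1)--(5.4,1);
 \draw[->] (5,0)--(5.4,0);
 \node at (4.6,2.7) {$A$};
 \node at (-.4,0) {$B$};
 \node at (1,2.4) {$c$};
 \node at (2.5,-.4) {$\sigma_2$};
 \begin{scope}[xshift=7.2cm,yshift=-.5cm]
  \clasp
  \foreach \x in {2,3,4,5} {
   \draw (\x,2) to[out=0,in=180] (\x+1,1);
   \draw[over] (\x,1) to[out=0,in=180] (\x+1,2);}
  \draw[<-] (6,2)--(6.4,2);
  \draw[->] (6,1)--(6.4,1);
  \node at (1,2.4) {$c$};
  \node at (4,2.5) {$\sigma_1^{-4}$};
 \end{scope}
\end{tikzpicture}
\caption{The Mazur link (left) and the knot $K_1$ (right). Each picture is
closed up by parallel arcs running around the bottom.}\label{fig}
\end{figure}

Let $K_1$ be the two-strand closure of $c\,\sigma_1^{-4}$, the positive twist
knot $5_2$. The two crossings of the clasp are positive. So are the other
four, because the strands of $\sigma_1^{-4}$ run in opposite directions.
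This diagram has $w=6$ and $m=5$, so $g=1$. Corollary \ref{genus} gives:
\begin{equation}\label{nosphere}
\text{no smooth $2$-sphere represents a generator of }
H_2(Q^{-1}(K_1);\mathbb Z).
\end{equation}

\begin{thm}[\cite{A1}]
The involution $f$ extends to a homeomorphism of $W$, but to no
diffeomorphism of $W$. In fact $\gamma$ bounds a smooth disc in $W$ and
$\gamma'$ does not.
\end{thm}

\begin{proof}
The homeomorphism exists by Theorem \ref{top}. The circle $\gamma$ bounds a
cocore of the $2$-handle, and $f(\gamma)=\gamma'$. So it remains to show
that $\gamma'$ bounds no smooth disc.

Form $Q$ by attaching a $2$-handle to $W$ along $\gamma'$ with framing $-1$
(compare \cite{A2}, \cite{Y}). Slide the three strands of $B$ over the new
handle, and cancel it against $A$. This changes the framing of $B$ to
$0-\operatorname{lk}(A,B)^2=-1$, and inserts the left handed full twist
$\sigma_2^{-1}\sigma_1^{-2}\sigma_2^{-1}\sigma_1^{-2}$. So $B$ becomes the
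closure of
$$c\,\sigma_2\cdot\sigma_2^{-1}\sigma_1^{-2}\sigma_2^{-1}\sigma_1^{-2}
=c\,\sigma_1^{-2}\sigma_2^{-1}\sigma_1^{-2}.$$
The single letter $\sigma_2^{-1}$ is a curl in the closure. Removing it
leaves the closure of $c\,\sigma_1^{-4}$. Hence $Q=Q^{-1}(K_1)$.

A smooth disc in $W$ bounded by $\gamma'$, capped with the core of the new
handle, would be a smooth sphere in $Q$. Since $W$ is contractible, this
sphere would generate $H_2(Q;\mathbb Z)$, contrary to \eqref{nosphere}.
\end{proof}

\subsection{}
Let $K_2$ be the pretzel knot $P(3,-3,-8)$, with the conventions of
\cite{RW}, and put $Q_i=Q^{-1}(K_i)$.

\begin{thm}[\cite{A2}]
The manifolds $Q_1$ and $Q_2$ are homeomorphic. They are not diffeomorphic,
and neither are their interiors.
\end{thm}

\begin{proof}
Both are simply connected with intersection form $\langle-1\rangle$. Their
boundaries are the same oriented homology sphere, by the Kirby moves of
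\cite{A2}. So they are homeomorphic by Theorem \ref{top}.

The knot $K_2$ is ribbon: a band move between its columns $3$ and $-3$ gives
a two-component unlink. A slice disc and the core of the $2$-handle form a
smooth sphere in the interior of $Q_2$ that generates $H_2$. By
\eqref{nosphere}, the interior of $Q_1$ contains no such sphere.
\end{proof}

\begin{rem}
We never used that the map in Theorem \ref{basic}(iii) is independent of the
chosen movie, and we did not compute the Khovanov homology of any link. The
hypothesis $r<0$ enters through the positive shift that gives
\eqref{vanish}.
\end{rem}

\begin{rem}
The paper \cite{AM} also contains a Bennequin inequality for arbitrary Stein
domains, and a theorem on Whitehead doubles. We do not reprove these, since
our induction needs a positive diagram.
\end{rem}

\end{document}
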